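\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\lra{\longrightarrow}
\def\ra{\rightarrow}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\fm{\mathfrak m}
\def\s{\sigma}
\def\a{\alpha}

\newcommand\proof{{\noindent {\em Proof}.}\hspace{2mm}}
\newcommand\qed{{\hfill $\Box$}}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\title{Singular Lagrangian subvarieties and their Hodge loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Voisin's theorem on the stability of Lagrangian submanifolds
to all seminormal Lagrangian subvarieties. In projective families, we
prove that the conditions on the singularities are needed only in
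codimension at most two. For example, a Lagrangian subvariety whose
normalization is unramified in codimension two deforms, as a cycle,
whenever the class of the symplectic form keeps restricting to zero on it.
\end{abstract}

\section{Introduction}

Let $X$ be a compact hyperk\"ahler manifold of dimension $2n$, with
symplectic form $\s$, and let $L\subset X$ be a Lagrangian subvariety.
Denote by $\s_t$ the symplectic form of the fiber $X_t$ of the Kuranishi
family. The {\it Hodge locus} of $L$ is the germ
$$Def_L=\{t\in Def(X):\ [\s_t]_{|L}=0\ \mbox{ in } H^2(L,\CC)\}.$$
It is smooth, and its codimension is the rank of the restriction map
$H^2(X,\CC)\ra H^2(L,\CC)$. Subvarieties of higher codimension have in
general no reason to follow their cohomology classes in a deformation.
Lagrangian submanifolds do, by a theorem of Voisin \cite{Vo1}
(see \cite{Ran} for the unobstructedness of immersions):

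\medskip\noindent
(V) {\it If $L$ is smooth, the deformation space of the pair $(X,L)$
is smooth over $Def_L$. In particular $L$ deforms to $X_t$ for all
$t\in Def_L$.}

\medskip
Lagrangian subvarieties that arise as degeneracy loci, or as images of
moduli spaces, are often singular, and one would like to know what remains
of (V) for them. This problem was taken up by C.~Lehn \cite{Leh}. He proved
(V) for locally trivial deformations when $L$ has simple normal crossings,
and obtained partial results in general. Smoothings of normal crossing
Lagrangians have recently been studied by H\"oring, Lazi\'c and Lehn
\cite{HLL}. For the local deformation theory of Lagrangian singularities,
see \cite{Giv,SvS}. To our knowledge, the problem has remained open
for normal subvarieties, and even for isolated singularities.

\medskip
Here we solve it for all normal subvarieties, and in projective families
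for all singularities of codimension at least three. No local model of
the singularities is used.

In \S 2 we consider the deformations of a seminormal Lagrangian $U$, not
necessarily compact, that are locally induced by symplectic changes of
coordinates. Once the period condition holds, they are unobstructed as
soon as the map
$$H^1(U,\CC)\lra H^1(U,\cO_U)$$
is surjective (Proposition \ref{lift}). In \S 3.1 we check this
surjectivity in the compact case. We deduce in \S 4.1 that
{\it {\rm (V)} holds for the locally trivial deformations of any
seminormal Lagrangian subvariety}, see Theorem \ref{semi}. Without
seminormality this is false, already for curves on K3 surfaces.

To treat worse singularities we remove them. Say that $L$ is
{\it tame in codimension two} if there are a finite birational morphism
$Y\ra L$ from a reduced space, and a Zariski open subset $U\subset Y$ whose
complement has codimension at least three, such that $U$ is seminormal and
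Cohen--Macaulay and $U\ra X$ is unramified. This holds whenever the
normalization of $L$ is unramified outside codimension three. In particular
it holds if $L$ is smooth, or normal, or has normal crossings, outside
codimension three. Nothing is required at the remaining points.

In \S 3.2 we show that the above surjectivity persists on a suitable such
$U$. So $U$ deforms to all orders, and in \S 4.2 we prove that the Zariski
closure of this formal deformation is a deformation of the cycle $L$.
We arrive at our main result, Theorem \ref{main}:

\medskip
{\it Let $(X_t,\s_t)$ be a smooth projective family of holomorphic
symplectic manifolds, and let $L\subset X_0$ be a Lagrangian subvariety
which is tame in codimension two. If $[\s_t]$ restricts to zero on a
resolution of $L$ for all $t$, then $L$ deforms to a Lagrangian cycle
in every nearby $X_t$.}

\medskip
The fibers may be hyperk\"ahler manifolds, abelian varieties, or products
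of these. As an application we get a criterion for a whole family of
hyperk\"ahler manifolds to be covered by Lagrangian subvarieties, as
predicted by a conjecture of O'Grady (see \cite{Vo2}), in terms of one
singular subvariety of one member (Corollary \ref{cover}).

Several ingredients have well known antecedents. The description of
symplectic deformations through Hamiltonian vector fields and periods is
that of Kaledin and Verbitsky \cite{KV}. The surjectivity of the map from
Betti to coherent cohomology on singular varieties goes back to Du Bois and
Jarraud \cite{DJ}. Hodge theory on the complement of a subset of high
codimension is due to Ohsawa \cite{Ohs}, and was used by Namikawa
\cite{Nam} to deform singular symplectic varieties. The algebraization of
a formal subscheme by counting sections is classical, see \cite{Har,Bos}.

We do not settle the problem for every Lagrangian subvariety. Cuspidal
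edges in codimension one, and the open Whitney umbrellas of \cite{Giv} in
codimension two, are not tame, and we do not know whether Theorem
\ref{main} holds in their presence. It would also be interesting to remove
its projectivity assumption.

\section{Hamiltonian deformations of Lagrangian immersions}

All sheaves and cohomology groups are taken in the classical topology.
A reduced complex space is {\it seminormal} if every continuous function
on an open subset, holomorphic on the smooth locus, is holomorphic.
An {\it immersion} is an unramified map, that is, a closed embedding
locally on the source. If $(X,\s)$ is a holomorphic symplectic manifold of
dimension $2n$, an immersion $f:U\ra X$ is {\it Lagrangian} if $U$ is
reduced of pure dimension $n$ and $f^*\s=0$ on $U_{reg}$.

We shall use simplicial resolutions $\epsilon:Y_\bullet\ra Y$, that is,
proper hypercoverings by manifolds, with $Y_0$ a resolution of $Y$.
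The map $Y_1\ra Y_0\times_YY_0$ is surjective, and
$H^*(Y,\CC)=H^*(Y_\bullet,\CC)$, see \cite{Del}, 5.3 and 6.2.
A holomorphic function on $Y_0$ whose two pull-backs to $Y_1$ agree
descends to a continuous function on $Y$. Therefore
\begin{equation}\label{desc}
\epsilon_*\cO_{Y_\bullet}=\cO_Y\quad\mbox{if $Y$ is seminormal.}
\end{equation}

\begin{lemm}\label{prim}
Let $Y$ be a seminormal subspace of a manifold $V$, and let $\a$ be a
holomorphic $1$-form on $V$ whose restriction to $Y_{reg}$ is closed.
Then near each point of $Y$ there is a holomorphic function $a$ on $V$
such that $\a=da$ on $Y_{reg}$.
\end{lemm}

\proof We may assume that $Y$ is contractible. The pull-back $\a_0$ of $\a$
to $Y_0$ is closed. Its two pull-backs to $Y_1$ agree, because $\a$ comes
from $V$. So $(\a_0,0)$ is a $1$-cocycle in the total complex of
$C^\infty$ forms on $Y_\bullet$. Since $H^1(Y_\bullet,\CC)=0$, we get
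$\a_0=da$ for a function $a$ on $Y_0$ whose two pull-backs to $Y_1$ agree.
This function is holomorphic since $da$ has type $(1,0)$, and it descends
to $Y$ by (\ref{desc}). \qed

\medskip
From now on $f:U\ra X$ is a Lagrangian immersion of a seminormal space.
By the lemma, near each point of $U$ the form $\s$ has a primitive
$\lambda$ whose restriction to $U_{reg}$ is zero.

Let $I$ be the kernel of $f^{-1}\cO_X\ra\cO_U$, and let
$N=\cH om(I,\cO_U)$ be the normal sheaf. A section of $N$ is determined by
its restriction to $U_{reg}$, where $v\mapsto\iota_v\s$ identifies $N$
with $\Omega^1$. A local function $g$ on $U$ defines a section $\xi_g$ of
$N$ with $\iota_{\xi_g}\s=dg$ on $U_{reg}$, namely the image of the
Hamiltonian vector field of any extension of $g$.

Let $(R,\fm)$ be a local Artin $\CC$-algebra. Let $X_R$ be a deformation of
$X$, with a closed relative $2$-form $\s_R$ extending $\s$. The relative
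de Rham complex resolves the constant sheaf $R$, so we have a class
$[\s_R]\in H^2(X,R)$. A {\it symplectic trivialization} over an open set
$V\subset X$ is an isomorphism of deformations
$\phi:V\times Spec\,R\ra X_{R|V}$ with $\phi^*\s_R=\s$.

A deformation of $f$ is an $R$-flat quotient of $f^{-1}\cO_{X_R}$ lifting
$\cO_U$. We call it {\it Hamiltonian} if, locally on $U$, its ideal is
$I\otimes R$ in some symplectic trivialization.

Fix an ideal $J\subset\fm$ with $\fm J=0$. Two liftings to $R$ of a
deformation over $R/J$ differ by a section of $N\otimes J$.

\begin{lemm}\label{moser}
\begin{enumerate}
\item Locally, a symplectic trivialization over $R/J$ lifts to one over $R$.
\item If two symplectic trivializations over $R$ define the same
deformation of $f$ over $R/J$, then the difference of the two liftings is
locally induced by a section of $T_X\otimes J$.
\end{enumerate}
\end{lemm}

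\proof For 1, take any lifting $\phi$. Then $\phi^*\s_R=\s+d\gamma$
locally, with $\gamma\in\Omega^1_X\otimes J$. Compose $\phi$ with the
automorphism $1-w$, where $\iota_w\s=\gamma$.

For 2, the trivializations differ by $\exp\xi$, with
$\xi\in T_X\otimes\fm$. Modulo $J$ this automorphism preserves
$I\otimes R$, and so does its logarithm. Hence $\xi=\xi'+v$, where $\xi'$
preserves $I\otimes R$ and $v\in T_X\otimes J$. Then
$\exp\xi=(1+v)\exp\xi'$. \qed

\begin{prop}\label{lift}
Consider a Hamiltonian deformation of $f$ over $R/J$.
\begin{enumerate}
\item If it has a Hamiltonian lifting to $R$, then $f^*[\s_R]=0$ in
$H^2(U,R)$.
\item The converse holds if $H^1(U,\CC)\ra H^1(U,\cO_U)$ is surjective.
\end{enumerate}
\end{prop}

\proof Cover $U$ by the open stars $U_i$ of a fine triangulation, so that
all non-empty finite intersections are contractible. By Lemma \ref{moser},
we may choose along each $U_i$ a symplectic trivialization over $R$ that
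defines a lifting $W_i$ of the given deformation. On $U_{ij}$ we have
$W_j=W_i+v_{ij}$, where $v_{ij}\in N\otimes J$ is locally induced by a
vector field.

Choose along $U_i$ a primitive $\lambda_i$ of $\s$ vanishing on $U_{reg}$.
The trivialization turns it into a primitive $\Lambda_i$ of $\s_R$, whose
restriction to the smooth locus of $W_i$ is zero. On $U_{ij}$ write
$$\Lambda_i-\Lambda_j=dS_{ij},\qquad S_{ij}\in f^{-1}\cO_{X_R}.$$
Up to sign, $f^*[\s_R]$ is the class of the constant cocycle
$S_{ij}+S_{jk}+S_{ki}$.

Modulo $J$ the liftings $W_i$ and $W_j$ coincide, and $dS_{ij}$ vanishes
on their smooth locus. So $S_{ij}$ is constant on them modulo $J$, and we
may take this constant to be zero. The restriction of $S_{ij}$ to any
lifting then belongs to $\cO_U\otimes J$. We put
$$g_{ij}=S_{ij|W_j}-\lambda_i(v_{ij})\ \in\ \cO_U\otimes J.$$
The last term does not depend on the vector field representing $v_{ij}$,
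because $\lambda_i$ kills the tangent vectors to $U_{reg}$.

Moving a lifting by $w\in T_X\otimes J$ changes the restriction of a form
by the Lie derivative, along $w$, of its reduction modulo $\fm$. On the
smooth locus of $W_j$, Cartan's formula thus gives
$dS_{ij}=\Lambda_i=\iota_{v_{ij}}\s+d(\lambda_i(v_{ij}))$. This means that
\begin{equation}\label{ham}
v_{ij}=\xi_{g_{ij}}.
\end{equation}
On $U_{ijk}$, let $W$ be one of the three liftings and write $W_i=W+w_i$,
so that $v_{ij}=w_j-w_i$. Then
$S_{ij|W_j}=S_{ij|W}+(\lambda_i-\lambda_j)(w_j)$, hence
$$g_{ij}=S_{ij|W}+\lambda_i(w_i)-\lambda_j(w_j).$$
Summing over the three pairs of indices, we get
\begin{equation}\label{cocy}
g_{ij}+g_{jk}+g_{ki}=S_{ij}+S_{jk}+S_{ki}.
\end{equation}

If a Hamiltonian lifting exists, we can choose the $W_i$ so that
$v_{ij}=0$. The $g_{ij}$ are then constant by (\ref{ham}), and
(\ref{cocy}) proves 1.

Conversely, suppose that $f^*[\s_R]=0$. The cocycle (\ref{cocy}) has values
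in $J$, which is a direct summand of the vector space $R$. So it is the
coboundary of a constant cochain with values in $J$. After subtracting
these constants, which does not affect (\ref{ham}), the $g_{ij}$ form a
cocycle in $\cO_U\otimes J$. The surjectivity assumption gives
$$g_{ij}=c_{ij}+u_j-u_i,\qquad c_{ij}\in J,\quad
u_i\in\cO_U(U_i)\otimes J.$$
The liftings $W_i-\xi_{u_i}$ are Hamiltonian, and by (\ref{ham}) they agree
on the overlaps. This proves 2. \qed

\medskip
For $R=\CC$, the first assertion says that $f^*[\s]=0$ in $H^2(U,\CC)$.
Note also that a Hamiltonian lifting can be modified, through
$g\mapsto\xi_g$, by any element of $H^0(U,\cO_U/\CC)\otimes J$.

\section{The first cohomology of seminormal varieties}

We now verify the hypothesis of Proposition \ref{lift} in the two cases
that we need.

\subsection{The compact case}

\begin{lemm}\label{compact}
Let $Y$ be a seminormal closed subspace of a compact K\"ahler manifold.
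Then $H^1(Y,\CC)\ra H^1(Y,\cO_Y)$ is surjective.
\end{lemm}

\proof Take a simplicial resolution by compact K\"ahler manifolds. Its
Hodge to de Rham spectral sequence degenerates (\cite{Del}, 8.1; the proof
uses only the Hodge decomposition on each $Y_i$). So the composition
$$H^1(Y,\CC)\lra H^1(Y,\cO_Y)\lra H^1(Y_\bullet,\cO_{Y_\bullet})$$
is surjective. The second arrow is injective, by (\ref{desc}) and the Leray
spectral sequence of $\epsilon$. Hence the first one is surjective. \qed

\subsection{Removing a subset of codimension three}

In this subsection $Y$ is a reduced projective scheme of pure dimension $n$,
with a very ample line bundle $\cO(1)$. We fix a Cohen--Macaulay Zariski
open subset $U\subset Y$ whose complement has codimension at least three.

Recall Scheja's extension theorem \cite{Sch}: for a locally free sheaf on a
Cohen--Macaulay complex space, removing a closed analytic subset of
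codimension at least three changes neither $H^0$ nor $H^1$.

\begin{lemm}\label{coh}
If $n\ge 3$ and $H\in|\cO(k)|$ is general, with $k$ large, then
$H^1(U,\cO_U)\ra H^1(U\cap H,\cO_{U\cap H})$ is injective.
\end{lemm}

\proof It is enough to show that $H^1(U,\cO(-k))=0$. Let $\pi:Y\ra\PP^n$ be
a finite linear projection, and put
$$F=\pi_*\cO_Y,\qquad V=\PP^n-\pi(Y-U).$$
By Scheja's theorem, $H^1(U,\cO(-k))=H^1(V,F(-k))$.

Since $U$ is Cohen--Macaulay, $F$ is locally free on $V$. Dualizing a
presentation of $F^*$, we get on $V$ an exact sequence
$$0\lra F\lra E_0\lra E_1,$$
where $E_0$ and $E_1$ are sums of line bundles on $\PP^n$. By Scheja's
theorem again, $H^1(V,E_0(-k))=0$ for all $k$, and $H^0(V,E_1(-k))=0$ for
$k$ large. The first vanishing makes $H^1(V,F(-k))$ a quotient of
$H^0(V,(E_0/F)(-k))$, which is zero by the second. \qed

\begin{lemm}\label{top}
Suppose that $n\ge3$ and that $U$ has an algebraic Whitney stratification
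whose strata all have codimension at most two. Then for a general
$H\in|\cO(k)|$, $k\ge 1$, the map $H^1(U,\CC)\ra H^1(U\cap H,\CC)$ is
bijective.
\end{lemm}

\proof We first check that $\CC_U$ lies in ${}^pD^{\ge3}$ for the middle
perverse $t$-structure. This means that $\cH^i_S(\CC_U)=0$ for $i<3-\dim S$,
for every stratum $S$. There are no strata of dimension zero, and there is
nothing to prove if $\dim S\ge3$. If $\dim S=2$, the condition holds because
$S$ is nowhere dense. If $\dim S=1$, we need in addition that $S$ does not
disconnect $U$ locally. This holds because Cohen--Macaulay germs are
connected in codimension one.

Let $j:U\ra Y$ be the inclusion. The functor $Rj_*$ is left $t$-exact and
$Y-H$ is affine. So Artin's vanishing theorem (\cite{BBD}, 4.1) gives
$$H^i_c(Y-H,Rj_*\CC_U)=0\qquad\mbox{for } i<3.$$
Hence $H^1(U,\CC)\simeq H^1(H,(Rj_*\CC_U)_{|H})$. A general $H$ is
transverse to a Whitney stratification of $Y$ adapted to $U$, so $Rj_*$
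commutes with restriction to $H$. The last group is therefore
$H^1(U\cap H,\CC)$. \qed

\begin{prop}\label{open}
Suppose moreover that $U$ is seminormal. Then, after removing from $U$ a
closed subvariety of codimension at least three, the map
$H^1(U,\CC)\ra H^1(U,\cO_U)$ is surjective.
\end{prop}

\proof Choose a Whitney stratification and remove the strata of codimension
at least three. We prove the surjectivity for such stratified $U$ by
induction on $n$. If $n\le2$, then $U=Y$ and Lemma \ref{compact} applies.

Let $n\ge3$, and let $H$ be a general hypersurface of large degree. The
section $U\cap H$ is seminormal, by the Bertini theorem of \cite{CGM}.
It is Cohen--Macaulay, its strata have codimension at most two, and its
complement in $H$ has codimension at least three. Consider the diagram
$$\begin{array}{ccc}
H^1(U,\CC)&\lra&H^1(U,\cO_U)\\
\downarrow&&\downarrow\\
H^1(U\cap H,\CC)&\lra&H^1(U\cap H,\cO_{U\cap H}).
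\end{array}$$
The left arrow is bijective by Lemma \ref{top}, the bottom one is
surjective by induction, and the right one is injective by Lemma \ref{coh}.
So the top arrow is surjective. \qed

\section{Stability of singular Lagrangian subvarieties}

\subsection{Seminormal subvarieties}

Let $X$ be a compact hyperk\"ahler manifold, not necessarily projective, and
let $L\subset X$ be a seminormal Lagrangian subvariety, possibly reducible.

The kernel $K$ of $H^2(X,\CC)\ra H^2(L,\CC)$ is defined over $\QQ$. It
contains $[\s]$ by Proposition \ref{lift}, hence also $[\bar\s]$. The local
Torelli theorem \cite{Bea} identifies $Def(X)$ with the germ at $[\s]$ of
the Beauville--Bogomolov quadric $q=0$, and $Def_L$ with its intersection
with $\PP K$. Since $q(\s,\bar\s)\ne0$, this intersection is smooth, of the
codimension stated in the introduction.

Let $Def(X,L)$ be the germ parameterizing the deformations of the pair
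$(X,L)$ that induce a locally trivial deformation of $L$. By \cite{FK} it
exists, as a closed subgerm of the relative Douady space of the Kuranishi
family.

\begin{theo}\label{semi}
The map $Def(X,L)\ra Def(X)$ factors through a smooth morphism
$Def(X,L)\ra Def_L$, of relative dimension $b_1(L)-h^1(\cO_L)$.
\end{theo}

\proof We first show that every locally trivial deformation
$L_R\subset X_R$ over an Artin ring is Hamiltonian. By induction we may
assume this over $R/J$, with $\fm J=0$. With the notation of the proof of
Proposition \ref{lift}, write $L_R=W_i+z_i$ on $U_i$, where
$z_i\in N\otimes J$.

Both $L_R$ and $W_i$ are locally trivial. Every automorphism of a trivial
deformation over $R/J$ lifts to $R$, since it is the exponential of a
derivation. So $L_R$ and $W_i$ are locally isomorphic as abstract liftings
of $L_{R/J}$. By the exact sequence $T_{X|L}\ra N\ra T^1_L$, the section
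$z_i$ is locally induced by a vector field on $X$.

Put $\a_i=\iota_{z_i}\s$. By (\ref{ham}) we have $\a_i-\a_j=dg_{ij}$ on
$L_{reg}$. Let $\nu:\tilde L\ra X$ be a K\"ahler resolution of $L$. The forms
$\nu^*d\a_i$ glue to an element $\beta\in H^0(\tilde L,\Omega^2)\otimes J$,
and (\ref{cocy}) shows that $[\beta]=\pm\nu^*[\s_R]$. But the image of
$\nu^*:H^2(X,\CC)\ra H^2(\tilde L,\CC)$ has type $(1,1)$, because
$H^{2,0}(X)=\CC\s$. Thus $\beta=0$. By Lemma \ref{prim}, each $z_i$ is
locally of the form $\xi_u$, so $L_R$ is Hamiltonian.

The first part of Proposition \ref{lift} now shows that $Def(X,L)$ maps to
$Def_L$. The second part and Lemma \ref{compact} give the infinitesimal
lifting property, so this map is smooth. Its relative tangent space is
$$H^0(L,\cO_L/\CC)=Ker\big(H^1(L,\CC)\ra H^1(L,\cO_L)\big),$$
which has the required dimension by Lemma \ref{compact}. \qed

\medskip\noindent {\bf Example}.
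Let $L$ be a plane quartic with three cusps, and let $X$ be a smooth quartic
surface having $L$ as a plane section. Then $Def_L$ consists of all the
deformations of $X$ as a quartic surface. Tricuspidal curves have
codimension six among plane quartics, while planes depend on three
parameters. So a general quartic surface has no such section, and
$Def(X,L)$ does not dominate $Def_L$.

\subsection{Closing up a formal deformation}

Let $\cX\subset\PP^r\times\Delta$ be a smooth projective family over a disc
with coordinate $t$. Let $L$ be a reduced subvariety of pure dimension $n$
of the central fiber $X$. Let $Y\ra L$ be finite and birational, with $Y$
reduced. Let $U\subset Y$ be a Zariski open subset whose complement has
codimension at least two, and denote by $f:U\ra X$ the induced map.

Suppose that we are given compatible flat analytic deformations $U_m$ of $U$
over $\CC[t]/(t^{m+1})$, with compatible maps $f_m:U_m\ra\cX$ over $\Delta$
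extending $f$. We do not assume that they extend to $Y$.

\begin{prop}\label{alg}
The maps $f_m$ factor through a closed subscheme
$\widehat\cL\subset\cX_{\CC[[t]]}$, flat over $\CC[[t]]$, whose special fiber
has dimension $n$ and has $L$ as its $n$-dimensional cycle. If $U$ is
irreducible, $\widehat\cL$ can be taken integral.
\end{prop}

\proof For $d\ge0$ put $M_d=\varprojlim H^0(U_m,f_m^*\cO(d))$. This is a
$t$-adically separated $\CC[[t]]$-module. By flatness there is an exact
sequence
$$0\lra M_d\stackrel{t}{\lra}M_d\lra H^0(U,f^*\cO(d)).$$
Let $L'$ be the normalization of $L$. By Riemann's extension theorem the last
space embeds in $H^0(L',\cO(d))$. So $M_d$ is free of finite rank, and
\begin{equation}\label{rank}
rk\,M_d\le h^0(L',\cO(d))=\deg L\cdot\frac{d^n}{n!}+O(d^{n-1}).
\end{equation}

Let $A$ be the image of the graded ring $\CC[[t]][x_0,\ldots,x_r]$ in
$M=\oplus M_d$, and put $\widehat\cL=Proj\,A$. It is flat because $A$ has no
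$t$-torsion. It lies in $\cX_{\CC[[t]]}$, and the maps $f_m$ factor through
it. In particular its special fiber contains $L$. On the other hand, the
Hilbert polynomial of this fiber is given by $rk\,A_d$ for $d$ large, and is
bounded by (\ref{rank}). So the fiber has dimension $n$ and degree at most
$\deg L$, and its cycle must be $L$.

If $U$ is irreducible, $M/tM$ is a domain. Since $M$ is separated and has no
$t$-torsion, $M$ and its subring $A$ are domains too. \qed

\subsection{Subvarieties that are tame in codimension two}

Let $\cX\subset\PP^r\times B$ be a smooth projective family over a small ball
centered at $0$, with a relative holomorphic symplectic form
$(\s_b)_{b\in B}$. We identify the cohomology groups of its fibers.

\begin{theo}\label{main}
Let $L\subset X_0$ be a Lagrangian subvariety which is tame in codimension
two, and let $\nu:\tilde L\ra X_0$ be a resolution of $L$. Suppose that
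$\nu^*[\s_b]=0$ for all $b\in B$. Then:
\begin{enumerate}
\item Over every germ of holomorphic disc $(\Delta,0)\ra(B,0)$, there is a
flat family of subschemes of the fibers of $\cX$ whose cycles are Lagrangian,
the central cycle being $L$.
\item For every $b$ near $0$, the fiber $X_b$ contains an effective
Lagrangian cycle which is a deformation of $L$.
\end{enumerate}
\end{theo}

\proof Let $f:U\ra X_0$ be as in the definition of tameness. By Proposition
\ref{open}, we may assume that $H^1(U,\CC)\ra H^1(U,\cO_U)$ is surjective.

The restriction maps from $H^2(X_0,\CC)$ to $H^2(L,\CC)$ and to
$H^2(\tilde L,\CC)$ have the same kernel (\cite{Del}, 8.2.7). Since $f$
factors through $L$, we get $f^*[\s_b]=0$ for all $b$.

Pull the family back to $\Delta$. Applying Proposition \ref{lift} to the rings
$\CC[t]/(t^{m+1})$, we obtain compatible Hamiltonian deformations $f_m$ of $f$.
Proposition \ref{alg} turns them into a formal section of the relative Hilbert
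scheme over $\Delta$. By Artin's approximation theorem \cite{Art}, there is a
convergent section with the same value at $t=0$. This is the flat family of 1.

Let $\cC$ be the connected component of the relative Chow variety of $\cX/B$
that contains the cycle $L$. It is proper over $B$, so its image is an analytic
subset. This image contains every germ of disc through $0$, hence it is the
whole of $B$.

It remains to see that every cycle $Z\subset X_b$ parameterized by $\cC$ is
Lagrangian. This is clear for $n=1$. For $n\ge2$, let $\omega$ be the
Fubini--Study form. Since $Z$ is homologous to $L$,
$$\int_Z\s_b\wedge\bar\s_b\wedge\omega^{n-2}=
\int_{\tilde L}\nu^*\big([\s_b][\bar\s_b][\omega]^{n-2}\big)=0.$$
On the smooth locus of each component of $Z$, the integrand is non-negative and
vanishes only where the restriction of $\s_b$ does. So $Z$ is Lagrangian. \qed

\medskip
The central fiber of the flat family may have embedded components, and the
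singularities of $L$ outside $f(U)$ are not claimed to persist.

\medskip\noindent {\bf Example}.
For $n\ge3$, every Lagrangian subvariety with isolated singularities is tame in
codimension two. Such singularities include the cones over smooth Legendrian
subvarieties of $\PP^{2n-1}$, of which many non-homogeneous examples are known
\cite{Buc}. The theorem does not require these cones to be normal.

\medskip
For a polarized hyperk\"ahler manifold $(X,h)$, the theorem applies to
$B=Def_L\cap Def(X,h)$. This germ is smooth by the argument of \S 4.1, applied to
$K\cap h^\perp$; here $[\s]\in K$ by \cite{Del}, 8.2.7. If $X$ has Picard number
one, the rational subspace $K$ contains the transcendental lattice $h^\perp$, so
that $B=Def(X,h)$. In this case {\it every Lagrangian subvariety that is tame in
codimension two deforms to all the small polarized deformations of $X$}.

Finally, holomorphic $1$-forms move $L$ as they do in the smooth case.

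\begin{coro}\label{cover}
In the situation of Theorem \ref{main}, suppose that $L$ is irreducible, that its
normalization is smooth and unramified over $X_0$ outside codimension three, and
that $\tilde L$ has maximal Albanese dimension. Then for every $b$ near $0$, the
fiber $X_b$ is covered by Lagrangian subvarieties.
\end{coro}

\proof We may take $U$ smooth, and regard it as an open subset of $\tilde L$.
Choose $x\in U$ such that the global $1$-forms of $\tilde L$ span $T_x^*U$.
These forms are closed, so they define sections of $\cO_U/\CC$. The corresponding
sections of $N$ span the normal space at $x$.

Let $\Sigma\subset\cX$ be the union of the cycles parameterized by $\cC$. It is a
closed analytic subset. Let $\zeta$ be any tangent vector to $\cX$ at $f(x)$, and
choose a disc in $B$ whose velocity at $0$ is the image of $\zeta$. By the
observation following Proposition \ref{lift}, we can choose the first order
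deformation $f_1$ so that $\zeta$ is the image of a section of $U_1$ through $x$.
Extend $f_1$ to all orders. Since $U$ is smooth, the section extends too. This
gives a formal arc in $\widehat\cL$ with velocity $\zeta$.

As $\widehat\cL$ is integral, it is the support of the family of cycles defined by
a formal arc in $\cC$. So our arc lies in $\Sigma$. The tangent cone to $\Sigma$ at
$f(x)$ is therefore the whole tangent space of $\cX$, and $\Sigma=\cX$. \qed

\begin{thebibliography}{CGM}

\bibitem[Art]{Art} M. Artin, {\it On the solutions of analytic equations},
Invent. Math. 5 (1968).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne,
{\it Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Bea]{Bea} A. Beauville, {\it Vari\'et\'es k\"ahl\'eriennes dont la
premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem[Bos]{Bos} J.-B. Bost, {\it Algebraic leaves of algebraic foliations over
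number fields}, Publ. Math. IH\'ES 93 (2001).

\bibitem[Buc]{Buc} J. Buczy\'nski, {\it Hyperplane sections of Legendrian
subvarieties}, Math. Res. Lett. 15 (2008).

\bibitem[CGM]{CGM} C. Cumino, S. Greco, M. Manaresi, {\it Bertini theorems for weak
normality}, Compositio Math. 48 (1983).

\bibitem[Del]{Del} P. Deligne, {\it Th\'eorie de Hodge III},
Publ. Math. IH\'ES 44 (1974).

\bibitem[DJ]{DJ} P. Du Bois, P. Jarraud, {\it Une propri\'et\'e de commutation au
changement de base des images directes sup\'erieures du faisceau structural},
C. R. Acad. Sci. Paris 279 (1974).

\bibitem[FK]{FK} H. Flenner, S. Kosarew, {\it On locally trivial deformations},
Publ. RIMS 23 (1987).

\bibitem[Giv]{Giv} A. Givental, {\it Singular Lagrangian manifolds and their
Lagrangian maps}, J. Soviet Math. 52 (1990).

\bibitem[Har]{Har} R. Hartshorne, {\it Cohomological dimension of algebraic
varieties}, Ann. of Math. 88 (1968).

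\bibitem[HLL]{HLL} A. H\"oring, V. Lazi\'c, C. Lehn, {\it A semiampleness result for
hyperk\"ahler fourfolds and smoothings of Lagrangian subvarieties},
arXiv:2610.31497.

\bibitem[KV]{KV} D. Kaledin, M. Verbitsky, {\it Period map for non-compact
holomorphically symplectic manifolds}, Geom. Funct. Anal. 12 (2002).

\bibitem[Leh]{Leh} C. Lehn, {\it Deformations of Lagrangian subvarieties of
holomorphic symplectic manifolds}, Math. Res. Lett. 23 (2016).

\bibitem[Nam]{Nam} Y. Namikawa, {\it Deformation theory of singular symplectic
$n$-folds}, Math. Ann. 319 (2001).

\bibitem[Ohs]{Ohs} T. Ohsawa, {\it Hodge spectral sequence on compact K\"ahler
spaces}, Publ. RIMS 23 (1987).

\bibitem[Ran]{Ran} Z. Ran, {\it Lifting of cohomology and unobstructedness of certain
holomorphic maps}, Bull. Amer. Math. Soc. 26 (1992).

\bibitem[Sch]{Sch} G. Scheja, {\it Fortsetzungss\"atze der komplex-analytischen
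Cohomologie und ihre algebraische Charakterisierung}, Math. Ann. 157 (1964).

\bibitem[SvS]{SvS} C. Sevenheck, D. van Straten, {\it Deformation of singular
Lagrangian subvarieties}, Math. Ann. 327 (2003).

\bibitem[Vo1]{Vo1} C. Voisin, {\it Sur la stabilit\'e des sous-vari\'et\'es
lagrangiennes des vari\'et\'es symplectiques holomorphes}, in Complex projective
geometry, London Math. Soc. Lecture Note Ser. 179 (1992).

\bibitem[Vo2]{Vo2} C. Voisin, {\it On the Lefschetz standard conjecture for
Lagrangian covered hyper-K\"ahler varieties}, Adv. Math. 396 (2022).

\end{thebibliography}

\end{document}
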